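# Exactly Solvable Quantum Spin Liquid in a Globally Driven Rydberg Atom Array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg atoms on the links of a kagome lattice have shown signatures of a $\mathbb Z_2$ quantum spin liquid, which Cheng, Li and Zhai described with a BCS-type variational wave function. In this paper we obtain exact results for the same blockade model by modulating its spatially uniform drive in time. For every Rabi frequency and detuning, one additional off-resonant tone makes the variational wave function the exact ground state of the effective Hamiltonian. This state is topologically trivial at any fixed value of its parameter, but sweeping the parameter prepares the resonating valence bond state in polynomial time. We then use the BCS operator to construct a periodic pulse sequence that is the same for all system sizes. We prove that its prethermal Floquet Hamiltonian is gapped and has toric code order in the thermodynamic limit, with a lifetime exponentially long in the drive frequency. Neither auxiliary atoms nor local addressing are needed.

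## 1. Introduction

In a quantum spin liquid (QSL), local configurations resonate so strongly that none of them freezes [1]. A basic example is the resonating valence bond (RVB) state of hard-core dimers [2]. On the kagome lattice it is the ground state of a solvable dimer model [3] and has the order of the toric code [4]. That model requires matched resonance amplitudes on loops of up to twelve links. Verresen, Lukin and Vishwanath found numerically that a much simpler system, laser-driven Rydberg atoms on the kagome links, has the same order in a window of detunings [5]. String measurements support this picture [6], and Cheng, Li and Zhai accounted for much of the data with an approximate one-parameter wave function of BCS form [7].

To our knowledge, the case for a QSL in this array still rests on numerics. The static model has been connected numerically to solvable models with additional couplings [8, 9], while quantum Monte Carlo finds a classical spin liquid at accessible temperatures [10]. Detuning sweeps are understood to produce finite "lakes" of RVB order [11, 12], and numerically optimized pulses produce them faster [13]. A gap and topological order have been proved for different arrays, whose blockade graphs are designed to have local symmetries [14, 15].

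The closest work to ours uses global periodic driving to generate blockaded hopping in a chain [16] and numerically optimized plaquette terms for honeycomb dimers [17]. The obstacle to an exact solution is that each commutator of the global controls produces many interactions at once, with coefficients that cannot be tuned separately. This paper gives two identities that overcome this obstacle. The first, at second order in the drive, makes the wave function of Ref. [7] exact and leads to a provably efficient preparation of the RVB state. The second, at tenth order, gives a Hamiltonian whose ground states are exactly the four RVB states. From it we prove that uniform pulses alone stabilize a gapped $\mathbb Z_2$ QSL in the blockade model of Refs. [5–7].

## 2. Model

Consider a kagome torus of $L\times L$ unit cells, with $L\ge6$ even. It has $N=6L^2$ links and $N/2$ vertices, and each link belongs to one triangle and one hexagon. A Rydberg excitation on a link is a dimer. The blockade allows the configurations $M$ in which no two dimers share a vertex. An uncovered vertex is a monomer, and a configuration without monomers is a perfect covering.

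Let $b_e^\dagger$ place a dimer on link $e$ if both ends are uncovered, and give zero otherwise. The $b_e^\dagger$ commute and square to zero, and $[b_e,b_f^\dagger]=0$ when $e$ and $f$ share no vertex. With $n_e$ the occupation of link $e$, define

$$J^+=\sum_e b_e^\dagger,\qquad J^-=\sum_e b_e,\qquad N_d=\sum_e n_e,\qquad N_m=\frac N2-2N_d .$$

Here $N_d$ counts dimers and $N_m$ counts monomers. Every protocol below uses only the Hamiltonian

$$H_{\rm RB}(t)=-\tfrac12\left[\Omega(t)J^++\Omega^*(t)J^-\right]-\Delta(t)N_d. \tag{1}$$

Constant real $\Omega$ and $\Delta$ give the model of Ref. [7]. In its spin form, the normalized wave function proposed there is

$$|v\rangle\propto\prod_e(1+vb_e^\dagger)|{\rm vac}\rangle=e^{vJ^+}|{\rm vac}\rangle=\sum_Mv^{|M|}|M\rangle . \tag{2}$$

At fixed $L$ and $v\to\infty$, it tends to the equal-weight superposition $|{\rm RVB}\rangle$ of all perfect coverings. Throughout, $c$ and $C$ denote positive constants that are independent of $L$ and may change from line to line.

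For arguments based on locality, we embed the blockaded space in an enlarged tensor product space [8]. Each triangle has four states, empty or carrying one dimer, so a vertex may now be covered twice. The operators $b_e^\dagger$ and $b_e$ are local in this space and preserve the blockaded subspace.

Label the state of a triangle by the set of vertices that it covers, and let $X_e$ toggle both ends of $e$ in this set. Thus $X_e$ exchanges the empty triangle with the dimer $e$, and exchanges the other two dimers with each other. Products of the $X_e$ are the off-diagonal strings of Refs. [5, 6]. For a hexagon $h$, let $X_h=\prod_{e\in h}X_e$. Let $q_i$ project onto vertex $i$ being covered exactly once, and let $Q_S$ be the product of the $q_i$ over the vertices of a set $S$ of vertices or links. All $X_h$ and $q_i$ commute.

The reference Hamiltonian

$$H_{\rm TC}=\sum_i(1-q_i)+\tfrac12\sum_h(1-X_h) \tag{3}$$

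is a toric code [3, 8]. To see this, delete the horizontal link of each triangle, which leaves a square lattice with an extra vertex on each edge. The state of a triangle is the mod 2 boundary of a unique subset of its two remaining links, and these links serve as qubits. Then $1-2q_i$ is the star operator and $X_h$ is the plaquette operator. The stars acquire their usual sign on applying $X_e$ along paths that pair up all vertices. The four ground states are the equal-weight superpositions of perfect coverings in the four topological sectors. We call them the RVB states. Their span contains $|{\rm RVB}\rangle$.

## 3. Exact Wave Function

We add a second uniform tone at a large detuning $\omega>0$,

$$H_2(t)=\sqrt{g\omega}\,\left(J^+e^{-i\omega t}+{\rm h.c.}\right),$$

which amounts to replacing $\Omega$ by $\Omega-2\sqrt{g\omega}\,e^{-i\omega t}$ in Eq. (1). Its effect follows from the standard kick transformation [18]. Let $\Lambda=\sqrt{g/\omega}\,(iJ^+e^{-i\omega t}+{\rm h.c.})$, so that $\dot\Lambda=H_2$. The state $e^{i\Lambda}|\psi\rangle$ evolves under

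$$e^{i\Lambda}(H_{\rm RB}+H_2)e^{-i\Lambda}-\int_0^1 e^{is\Lambda}H_2e^{-is\Lambda}\,ds .$$

By Taylor's formula, this differs in norm by at most $\|[\Lambda,H_{\rm RB}]\|+\|[\Lambda,[\Lambda,H_2]]\|$ from

$$H_{\rm eff}=H_{\rm RB}+\tfrac i2[\Lambda,H_2]=H_{\rm RB}+g[J^-,J^+]. \tag{4}$$

Each of these commutators is a sum of $O(N)$ local terms, and $\|\Lambda\|\le2N\sqrt{g/\omega}$. If $g$, $|\Omega(t)|$ and $|\Delta(t)|$ are at most $\mathcal E$, the true and effective propagators over a time $\tau$ therefore satisfy

$$\|U(\tau)-U_{\rm eff}(\tau)\|\le CN(1+\mathcal E\tau)\sqrt{g/\omega}. \tag{5}$$

*For any $\Omega>0$ and any $\Delta$, choose*

$$v=\frac{3\Delta+\sqrt{9\Delta^2+21\Omega^2}}{7\Omega},\qquad g=\frac{\Omega v}{6}. \tag{6}$$

*Then $|v\rangle$ is the unique ground state of $H_{\rm eff}$. Its energy is $-2gN$, and the gap has a positive lower bound independent of $L$.*

To prove this, let $F$ count the links with two monomer ends and $D$ the links with exactly one. Let $Y=\sum b_f^\dagger b_e$, summed over ordered pairs of distinct links that share a vertex. This operator pivots a dimer about one of its ends. For such pairs $b_eb_f^\dagger=0$, so

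$$[J^-,J^+]=F-N_d-Y. \tag{7}$$

Each link counted by $D$ is the target of exactly one pivot, and each link counted by $F$ can accept a dimer. For $|\phi\rangle=\sum_M\phi_M|M\rangle$, the operators

$$K_1=D-Y,\qquad K_2=v^2F-v(J^++J^-)+N_d$$

therefore obey

$$\langle\phi|K_1|\phi\rangle=\sum_{\{M,M'\}}|\phi_M-\phi_{M'}|^2,\qquad \langle\phi|K_2|\phi\rangle=\sum_{M,e}|v\phi_M-\phi_{M\cup e}|^2. \tag{8}$$

The first sum runs over unordered pairs related by a pivot, and the second over allowed additions of a dimer. Both operators are nonnegative and annihilate $|v\rangle$, and $K_2$ has no other zero mode.

Parent Hamiltonians of this type are known [19, 20]. The new point is that one combination of them is produced by the drive. Counting the four links at each monomer gives $D+2F=4N_m=2N-8N_d$. Together with Eq. (7), this yields

$$K_1+\frac3{v^2}K_2=[J^-,J^+]-\frac3v(J^++J^-)-\Big(7-\frac3{v^2}\Big)N_d+2N. \tag{9}$$

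Equation (6) is the solution of $\Omega=6g/v$ and $\Delta=g(7-3/v^2)$, so the right side of Eq. (9) equals $H_{\rm eff}/g+2N$. This determines the ground state and its energy. The derivation holds on any lattice of coordination number $z$, with $7$ replaced by $2z-1$.

For the gap, we use the correspondence with classical dynamics [21]. The Jerrum–Sinclair chain [22] picks a link at random and proposes to remove a dimer from it, add one to it, or pivot one onto it. It accepts by the Metropolis rule for $\pi(M)\propto\lambda^{|M|}$. Chen et al. [23] proved that, on a simple graph with $N$ links and maximum degree $z$, its spectral gap is at least $c/[zN\bar\lambda^3\ln^2(1+\bar\lambda)]$, where $\bar\lambda=\max(1,\lambda)$.

Set $\lambda=v^2$, $\bar v=\max(1,v)$ and $\phi_M=\sqrt{\pi(M)}f(M)$. By Eq. (8), the Dirichlet form of this chain at $f$ is $N^{-1}\langle\phi|K_1+K_2/\bar v^2|\phi\rangle$. Hence $K_1+K_2/\bar v^2$ has a gap of at least

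$$\delta(v)=\frac{c}{\bar v^6\ln^2(1+\bar v^2)}. \tag{10}$$

Since $3/v^2\ge1/\bar v^2$, the gap of $H_{\rm eff}$ is at least $g\delta(v)$. This completes the proof.

This solution has two consequences. First, *$|v\rangle$ has no topological order at any fixed $v$.* By the same comparison, the local Hamiltonian $K_1+K_2$ stays uniformly gapped as its parameter decreases from $v$ to $0$, where its ground state is $|{\rm vac}\rangle$. Quasi-adiabatic continuation [24] connects the ground states along such a path by a quasi-local evolution whose duration is independent of $L$. This agrees with the absence of a transition in the classical monomer-dimer gas [25].

Second, *a uniform drive with $|\Omega|,|\Delta|\le\Omega_0$ takes $|{\rm vac}\rangle$ to $|{\rm RVB}\rangle$, up to a phase and a norm error $O(\epsilon)$, in a time ${\rm poly}(N,1/\epsilon)/\Omega_0$.* The strategy of adiabatically following a Markov chain comes from Ref. [26]. Equation (9) allows it to be carried out with Eq. (1) alone.

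We begin with the endpoints. For an even set $S$ of vertices, apply $X_e$ along fixed paths that pair up $S$. This maps the configurations with monomer set $S$ injectively to perfect coverings. Each such configuration has probability $v^{-|S|}$ relative to a perfect covering. Therefore

$$|\langle{\rm RVB}|v\rangle|^{-2}\le\sum_{k\ {\rm even}}\binom{N/2}{k}v^{-k}\le\cosh\frac N{2v},\qquad |\langle{\rm vac}|v\rangle|^{-2}\le(1+v^2)^N. \tag{11}$$

Set $g=1$, $\Omega=6/v$ and $\Delta=7-3/v^2$, and lower $1/v$ linearly from $N/\epsilon$ to $\epsilon/N$ in a time $\tau$. By Eq. (11), both endpoint errors are $O(\epsilon)$. The adiabatic theorem [27] bounds the error of the sweep by

$$\frac C\tau\max\left(\frac{\|H_{\rm eff}'\|+\|H_{\rm eff}''\|}{\delta^2}+\frac{\|H_{\rm eff}'\|^2}{\delta^3}\right),$$

where primes denote derivatives with respect to $t/\tau$. These norms and $1/\delta$ are polynomially bounded in $N/\epsilon$, so a polynomial $\tau$ suffices. By Eq. (5), a polynomial $\omega$ then suffices as well. Rescaling time to bring all amplitudes below $\Omega_0$ costs one more polynomial factor.

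## 4. Gapped Spin Liquid

The sweep reaches the RVB state but does not protect it, because all perfect coverings are zero modes of Eq. (9) at $v=\infty$. We now extract a Hamiltonian that does protect it from the BCS operator $e^{sJ^+}$.

Treat $J^\pm$ as free symbols, and define the charge of a nested commutator as its number of $J^+$ factors minus its number of $J^-$ factors. As formal power series in $s$, there is a unique factorization

$$e^{sJ^+}e^{sJ^-}=e^{A^-}e^{A^0}e^{A^+}, \tag{12}$$

in which $A^-$, $A^0$ and $A^+$ are sums of nested commutators of negative, zero and positive charge. This is the Gauss decomposition of Lie theory. To construct it, take the logarithm of both sides with the Baker–Campbell–Hausdorff formula. At order $s^m$, the right side is the sum of the three unknown coefficients plus commutators of lower-order ones. Sorting by charge determines all three.

Taking the adjoint of Eq. (12) and using uniqueness shows that $A^0$ is Hermitian. We write $A^0=\sum_kx^kA_k$ with $x=s^2$. Each $A_k$ is a lattice-independent combination of nested commutators with $2k$ factors. For example, $A_1=[J^+,J^-]$ and $A_2=-\frac14[J^+,[J^-,A_1]]$. Define

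$$H_{\rm SL}=\frac{47}{10}N_d-B+\mu N_m,\qquad B=15A_3+6A_4+A_5. \tag{13}$$

*For $\mu$ above a constant independent of $L$, the ground space of $H_{\rm SL}$ is spanned exactly by the four RVB states. The gap is at least $2/7$ and is stable against weak local perturbations.*

The proof rests on the decomposition

$$H_{\rm SL}=\sum_hE_h+\sum_\alpha V_\alpha+\mu\sum_i(1-q_i),\qquad E_h=k_h(1-X_h)Q_h. \tag{14}$$

Here $k_h\in\{0,1,2,3\}$ counts the dimers on the six links of $h$. Each $V_\alpha$ is Hermitian, has bounded norm and range, and satisfies $V_\alpha Q_{S_\alpha}=0$ for a set $S_\alpha$ of nearby vertices. Only boundedly many $V_\alpha$ act near any vertex. The weight $k_h$ is the key choice. Since $\sum_hk_h=N_d$, the potential energy required at the Rokhsar–Kivelson point is just a uniform detuning.

To derive Eq. (14), take any set $\Gamma$ of links and restrict the sums in $J^\pm$ to $\Gamma$. A term of charge $p$ lowers the number of monomers on the vertices of $\Gamma$ by $2p$. Hence $A^+Q_\Gamma=Q_\Gamma A^-=0$, and $A^0$ commutes with $Q_\Gamma$. Equation (12) gives

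$$e^{A^0}Q_\Gamma=Q_\Gamma\prod_{e\in\Gamma}(1+sb_e^\dagger)\prod_{e\in\Gamma}(1+sb_e)\,Q_\Gamma. \tag{15}$$

The right side connects configurations $M$ and $M'$ that cover all vertices of $\Gamma$ and agree outside $\Gamma$. Both have the same number $n_\Gamma$ of dimers in $\Gamma$. The $j=|M\setminus M'|$ differing dimers must be removed, while each common dimer in $\Gamma$ may either stay or be removed and restored. The matrix element is therefore $x^j(1+x)^{n_\Gamma-j}$.

We expand in loop length, much as in the overlap expansion of Ref. [2]. The configurations $M$ and $M'$ differ on disjoint loops along which dimers and empty links alternate. The kagome lattice has no loops of length four, so $1\le j\le5$ implies a single loop of length $2j\ge6$. Let $r_\gamma$ exchange the two alternating patterns on a loop $\gamma$ and give zero on other configurations. Let $R_j$ be the sum of $r_\gamma$ over loops of length $2j$ in $\Gamma$. The $R_j$ commute with $n_\Gamma$, and their products first appear at order $x^6$. The logarithm of Eq. (15) is thus

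$$A^0Q_\Gamma=\Big[n_\Gamma\ln(1+x)+\sum_{j=3}^5\frac{x^j}{(1+x)^j}R_j\Big]Q_\Gamma+O(x^6). \tag{16}$$

On the range of $Q_\Gamma$, this means

$$A_3=\tfrac13n_\Gamma+R_3,\qquad A_4=-\tfrac14n_\Gamma+R_4-3R_3,\qquad A_5=\tfrac15n_\Gamma+R_5-4R_4+6R_3,$$

and so $B=\frac{37}{10}n_\Gamma+3R_3+2R_4+R_5$ there.

Now return to the full lattice and write $B=\sum_\Gamma B_\Gamma$, where $B_\Gamma$ collects the nested commutators that involve exactly the links in $\Gamma$. Each $B_\Gamma$ is Hermitian and commutes with $Q_\Gamma$. It vanishes unless $\Gamma$ is connected and has at most ten links. The restricted operator just computed is $\sum_{\Gamma'\subseteq\Gamma}B_{\Gamma'}$. Since $Q_{\Gamma'}Q_\Gamma=Q_\Gamma$, induction on $|\Gamma|$ gives

$$B_\Gamma Q_\Gamma=\begin{cases}\frac{37}{10}n_e,&\Gamma=\{e\},\\[2pt] (6-|\gamma|/2)\,r_\gamma,&\Gamma\text{ is a loop }\gamma\text{ of length }6,\ 8\text{ or }10,\\[2pt] 0,&\text{otherwise.}\end{cases} \tag{17}$$

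It remains to identify these loops. A loop other than a triangle uses one link or two consecutive links of each triangle that it visits. The visited triangles form a cycle, no longer than the loop, on the honeycomb lattice of triangle centers. For $L\ge6$, a honeycomb cycle of length at most ten surrounds either one hexagon or two adjacent hexagons.

In the two-hexagon case the cycle has length ten, so the loop uses one link per triangle. It avoids the vertex $i$ shared by the hexagons but passes through all four neighbors of $i$. It can alternate only if $i$ is a monomer, and hence $r_\gamma q_i=0$.

In the one-hexagon case the loop visits all six vertices of $h$, so it can alternate only if $Q_h=1$. Then $6-2k_h$ of the six surrounding triangles carry a dimer that joins a vertex of $h$ to the outer tip. Exactly one loop around $h$ alternates, namely the one through the tips of these triangles. Its length is $12-2k_h$, and $X_h$ flips it without changing $k_h$. Therefore

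$$\sum_{\gamma\ {\rm around}\ h}(6-|\gamma|/2)\,r_\gamma=k_hX_hQ_h, \tag{18}$$

where loops of length twelve carry weight zero. Inserting Eqs. (17) and (18) and $N_d=\sum_hk_h$ into Eq. (13) proves Eq. (14). The $V_\alpha$ are the operators $-B_\Gamma(1-Q_\Gamma)$ and $k_h(1-Q_h)$, together with $-r_\gamma$ for the two-hexagon loops.

We use Eq. (14) to define $H_{\rm SL}$ on the enlarged space as well, after replacing $V_\alpha$ by $(1-Q_{S_\alpha})V_\alpha(1-Q_{S_\alpha})$. This changes nothing on the blockaded subspace, which every term preserves.

Next we bound the gap. Each $E_h$ is nonnegative, but it does not flip a hexagon with $k_h=0$. A neighboring hexagon $h'$ supplies the missing move, in the sense that

$$7(E_h+E_{h'})\ge(2-X_h-X_{h'})\,Q_hQ_{h'}. \tag{19}$$

Both sides commute with $Q_hQ_{h'}$, so it suffices to work in its range. Let $\mathcal S$ be the set of configurations there with $k_h=0$. This set is invariant under $X_h$. Of the four links at the shared vertex $i$, two belong to $h$ and two to $h'$. For $M\in\mathcal S$, the dimer at $i$ must lie on $h'$, so $k_{h'}\ge1$. All six triangles around $h$ are occupied, so the other triangle at $i$ carries the dimer opposite to $i$. The operator $X_{h'}$ moves this dimer onto $h$. Thus $k_h\ge1$ on $X_{h'}\mathcal S$, and this set is disjoint from $\mathcal S$.

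Apply the Cauchy–Schwarz inequality along the path $M\to X_{h'}M\to X_hX_{h'}M\to X_hM$. This gives

$$\frac12\sum_{M\in\mathcal S}|\phi_M-\phi_{X_hM}|^2\le3\sum_{M\in\mathcal S}|\phi_M-\phi_{X_{h'}M}|^2+\frac32\sum_{M\in X_{h'}\mathcal S}|\phi_M-\phi_{X_hM}|^2 .$$

Since $\langle E_h\rangle=\frac12\sum_Mk_h(M)|\phi_M-\phi_{X_hM}|^2$, the right side is at most $3\langle E_{h'}\rangle+3\langle E_h\rangle$. Configurations outside $\mathcal S$ contribute at most $\langle E_h\rangle$ to $\langle1-X_h\rangle$. Hence $1-X_h\le4E_h+3E_{h'}$ on this range. Adding the same inequality with $h$ and $h'$ exchanged proves Eq. (19).

The $V_\alpha$ are controlled by the detuning. Let $\kappa$ be an upper bound, independent of $i$ and $L$, on $\sum_{\alpha:\,i\in S_\alpha}\|V_\alpha\|$, and fix $\mu\ge\kappa+1$. The operators $\tilde V_\alpha=V_\alpha+\|V_\alpha\|\sum_{i\in S_\alpha}(1-q_i)$ are nonnegative, and

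$$H_{\rm SL}=\sum_hE_h+\sum_\alpha\tilde V_\alpha+\sum_i\mu_i(1-q_i),\qquad \mu_i\ge1. \tag{20}$$

Every term annihilates the RVB states. The span of the perfect coverings is invariant, and $H_{\rm SL}\ge1$ on its orthogonal complement. Now let $h'$ be the neighbor of $h$ in a fixed lattice direction. Summing Eq. (19) over $h$ gives $H_{\rm SL}\ge\frac17\sum_h(1-X_h)$ on perfect coverings. This proves that there are no other ground states and that the gap is at least $2/7$.

For stability we use the theorem of Michalakis and Zwolak [28]. It concerns a uniformly gapped sum of bounded, nonnegative, finite-range terms with common zero modes on a torus. Two conditions suffice:

1. The sum of the terms inside any square has a uniform gap.
2. Any operator supported in a square of side at most $L/2$ becomes a scalar when projected onto the zero modes of a square that is larger by at least a fixed margin.

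Consider then a perturbation whose terms of range $r$ have norm at most $\xi e^{-cr}$ per site. For sufficiently small $\xi$, independent of $L$, and all large $L$, at least half of the gap survives. The splitting of the ground states vanishes as $L\to\infty$.

To check the conditions, assign each $\tilde V_\alpha$ to a nearby hexagon. Let $\mathcal B_h$ be a ball of vertices of fixed radius that contains $h$, $h'$ and all $S_\alpha$ assigned to $h$. Let $\nu_i$ count the balls containing $i$. Then $H_{\rm SL}=\sum_hH_h$, with

$$H_h=\tfrac12(E_h+E_{h'})+\sum_{\alpha\to h}\tilde V_\alpha+\sum_{i\in\mathcal B_h}\frac{\mu_i}{\nu_i}(1-q_i).$$

Let $\Pi_h$ project onto $X_h=X_{h'}=1$ and $q_i=1$ for all $i\in\mathcal B_h$. We have $H_h\Pi_h=0$, and Eq. (19) gives $H_h\ge c(1-\Pi_h)$. The $\Pi_h$ commute, so every partial sum of the $H_h$ has a gap of at least $c$. This is the first condition.

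The zero modes of a partial sum are the states fixed by the corresponding stabilizers of Eq. (3). In the toric code, a Pauli operator in the smaller square either anticommutes with a nearby stabilizer or is proportional to a product of stabilizers in the larger square [4, 29]. Its projection is a scalar in both cases. This is the second condition, and the proof is complete.

## 5. Pulse Sequence

We can now state the main result. Fix $\mu$ as above and a maximal amplitude $\Omega_0$.

*For every sufficiently small $\eta>0$, there is a periodic drive of the form (1), independent of $L$, with $|\Omega|,|\Delta|\le\Omega_0$ and period $T=C\eta/\Omega_0$. For all large even $L$, its prethermal Floquet Hamiltonian $H_F$, defined below, has the following properties.*

1. *Its four lowest levels become degenerate as $L\to\infty$ and lie at least $\eta^{10}/(7T)$ below the rest of the spectrum.*
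2. *Their span is obtained from the RVB states by a quasi-local unitary, so $H_F$ is in the toric code phase.*
3. *Under the exact drive, each of these four eigenstates keeps its reduced density matrix on any region $R$, at multiples of $T$, to within $C|R|e^{-c/\eta}$ for a time $e^{c/\eta}/\Omega_0$.*

Let $G_x=-i(J^++J^-)$, $G_y=J^+-J^-$ and $G_z=-iN_d$. For real $\theta$, each $e^{\theta G_a}$ is one square pulse of Eq. (1). After dropping the constant $\mu N/2$, Eq. (13) expresses $-iH_{\rm SL}$ as a finite sum of terms

$$w\,[\cdots[G_{a_1},G_{a_2}],\dots,G_{a_m}],\qquad 1\le m\le10 .$$

Both $-iH_{\rm SL}$ and these commutators are anti-Hermitian, so the coefficients $w$ can be taken real.

Each term is generated by the usual group commutator construction [30]. If $U_1=1+\eta^pG+O(\eta^{p+1})$, then

$$U_1e^{\eta G_a}U_1^{-1}e^{-\eta G_a}=1+\eta^{p+1}[G,G_a]+O(\eta^{p+2}).$$

The inverse of a sequence is obtained by reversing its order and its signs. Start from $U_1=\exp(w\eta^{11-m}G_{a_1})$ and apply this step $m-1$ times. Concatenating the sequences for all terms gives one period $U$. As an identity of formal series in the $G_a$, and up to the dropped constant,

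$$\ln U=-i\eta^{10}H_{\rm SL}+O(\eta^{11}). \tag{21}$$

The number of pulses is fixed and each has area $O(\eta)$, so they fit into a period $T=C\eta/\Omega_0$.

The remainder must be controlled uniformly in $L$. Write the Magnus series as $\ln U=\sum_m\Theta_m$, with $\Theta_m$ of degree $m$ in the pulse areas, and define

$$-iTH_F=\sum_{m\le m_*}\Theta_m,\qquad m_*=\lfloor c_*/\eta\rfloor+1,$$

where $c_*$ is a small constant. The term $\Theta_m$ is an integral, over a simplex of volume $T^m/m!$, of $m!$ nested commutators of $H_{\rm RB}(t)$ with coefficients of modulus at most one [31].

Expand these commutators into link operators and fix the innermost link. The $j$th factor must overlap the earlier ones, which leaves at most $Cj$ choices. The part of $\Theta_m$ attached to one link therefore has range at most $Cm$ and norm at most $m!(C\eta)^m$. For small $c_*$ and $11\le m\le m_*$, this is at most $C\eta^{11}e^{-m}$. The terms with $m\le10$ contain finitely many commutators with coefficients polynomial in $\eta$, and Eq. (21) fixes these coefficients through order $\eta^{10}$. Up to a constant, it follows that

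$$H_F=\frac{\eta^{10}}T\left(H_{\rm SL}+\eta W\right), \tag{22}$$

where the terms of $W$ of range $r$ have norm at most $Ce^{-cr}$ per site, uniformly in $\eta$ and $L$.

The stability proved in Sec. 4 applies to $H_{\rm SL}+s\eta W$ for all $0\le s\le1$. The whole path preserves the blockaded subspace, so the four low states remain in it by continuity. This proves the first property. Quasi-adiabatic continuation [24] along the same path proves the second.

For the third, we use Theorem 2 of Kuwahara, Mori and Saito [31]. For a bounded finite-range drive, it compares the exact stroboscopic evolution with that of the Magnus series truncated at an order $c/(\Omega_0T)$. For any initial state and system size, the two reduced density matrices on $R$ differ in trace norm by at most $C|R|e^{-c/(\Omega_0T)}$, for times up to $e^{c/(\Omega_0T)}/\Omega_0$. Our $c_*$ may be chosen small because their truncation order is set by any upper bound on the local strength of the drive. Eigenstates of $H_F$ are stationary under the truncated evolution, which gives the third property.

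## 6. Summary and Discussion

We have shown that the BCS operator of Ref. [7] leads to exact results once the uniform drive depends on time. With two tones, the variational state is an exact ground state of the effective Hamiltonian, and a sweep prepares the RVB state of the entire array in polynomial time. With a fixed periodic pulse sequence, the same array supports a gapped $\mathbb Z_2$ QSL at arbitrarily large size.

These results assume an ideal blockade without van der Waals tails, as in Ref. [7], and they do not settle the phase diagram of the static model. Unlike the static constructions of Refs. [14, 15], our QSL needs no redesigned array, but it is prethermal. Its gap scales as $\eta^9\Omega_0$, and we have optimized neither the pulse sequence nor the degree of the polynomial preparation time. The sequence of Sec. 5 is therefore a proof of existence and is not yet practical. The two-tone condition in Eq. (6) is much simpler, and Eq. (14) provides an exact target for pulse optimization of the kind developed in Refs. [13, 17].
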